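# A short proof of Wang's theorem on the $p$-divisibility of $|\mathrm{Hom}(G,GL_n(\mathbb F_q))|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite abelian $p$-group and $q$ a prime power with $p\nmid q$. Chen Wang gave a lower bound for the $p$-adic valuation of $|\mathrm{Hom}(G,GL_n(\mathbb F_q))|$ and showed that it is attained periodically in $n$. We give a short, self-contained proof, including the equality statements and the refinement for $p=2$. The key step writes the generating function as an explicit product of rational powers of series that count $p$-elements. We also shorten the proof of Wang's companion theorem for cyclic $G$ and $p\mid q$.

## 1. Introduction

Fix a prime $p$. Let $v$ be the $p$-adic valuation, $\mathcal O=\{x\in\mathbb Q: v(x)\ge0\}$, and $N_p=p^{v(N)}$. Let $G\neq1$ be a finite abelian $p$-group of exponent $p^r$, and write $G=C_{p^r}\times G_0$ with $|G_0|=p^s$. Put
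$$h_n=|\mathrm{Hom}(G,GL_n(\mathbb F_q))|,\qquad g_n=|GL_n(\mathbb F_q)|.$$

Except in Theorem 2 and Section 5, we assume $p\nmid q$. Let $d$ be the order of $q$ modulo $p$. Set $\lambda_{-1}=0$ and, for $i\ge0$,
$$d_i=dp^i,\qquad \lambda_i=v(q^{d_i}-1),\qquad a_i=r+s-\lambda_i-i.$$
The binomial theorem gives the usual "lifting the exponent" facts:

* $v(q^n-1)$ equals $\lambda_{v(n)}$ if $d\mid n$, and $0$ otherwise.
* The $\lambda_i$ strictly increase, and for $i\geq 0$ we have $\lambda_{i+1}=\lambda_i+1$ unless $p^{\lambda_i}=2$.

Let $l$ be the least $i\ge0$ such that $\lambda_i>r$ and $a_i<0$. Put $a=a_l$ and $D=d_l$. Call the case $(p,a)=(2,-1)$ *exceptional* and all other cases *ordinary*. Set
$$\varepsilon(m)=\begin{cases}0&\text{in the ordinary case,}\\ \lfloor m/2\rfloor-\lfloor m/4\rfloor=\lfloor (m+2)/4\rfloor&\text{in the exceptional case.}\end{cases}$$

**Theorem 1** (Wang [9, Theorems 2.18, 2.19, 2.21]). *For every $n\ge0$, with $m=\lfloor n/D\rfloor$,*
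$$v(h_n)\ \ge\ \sum_{i=0}^{l}(\lambda_i-\lambda_{i-1})\Big\lfloor\frac n{d_i}\Big\rfloor+am+\varepsilon(m).\tag{1}$$
*Equality holds whenever $D\mid n$ in the ordinary case, and whenever $4D\mid n$ in the exceptional case.*

Section 6 matches this formulation with the case-by-case statements in [9]. The companion result in characteristic $p$ is the following.

**Theorem 2** (Wang [9, Theorems 3.3, 3.4]). *Let $q$ be a power of $p$, let $k\ge1$, and let $N_k(n)$ be the number of $n\times n$ matrices $X$ over $\mathbb F_q$ with $X^k=0$. Then*
$$v(N_k(n))\ge v(q)\,\frac{k-1}{k+1}\binom n2,$$
*with equality if $n\equiv0,1\pmod{k+1}$. For $G=C_{p^r}$ this applies to $h_n=N_{p^r}(n)$.*

### Previous work

For symmetric groups, the analogous problem goes back to Chowla, Herstein and Moore [2]. Krattenthaler and Müller [7] obtained sharp bounds there for all abelian $p$-groups.

The only proof of Theorem 1 that I know is Wang's. It starts from a product formula of Chigira, Takegahara and Yoshida [1] and studies the coefficients of $\log\sum_n z^n/g_n$. This takes four appendices, which use:

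* $q$-Catalan numbers and their generating function at roots of unity;
* an integrality theorem for a family of polynomials;
* $2$-adic congruences for harmonic sums and binomial coefficients;
* Dwork's lemma.

After a change of variables, the integrality theorem is the integrality of the quantized Donaldson–Thomas invariants of the two-loop quiver [6, 8]. Citing that result would shorten Wang's text, but would only move the work elsewhere.

### What is new

The new ingredient is the exact factorization in Proposition 5. It makes all four appendices unnecessary. We need to know only two things about each series in it: its coefficients lie in $\mathcal O$, and its linear coefficient is a unit of $\mathcal O$. A single recurrence then gives both the ordinary and the exceptional case.

Wang already used Frobenius's theorem to split off a power of the series called $U_1$ below. Our observation is that the same series, taken over extension fields, account for the *whole* generating function. We prove the cases of Frobenius's theorem and of the product formula that we need, so the argument uses only textbook algebra.

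Our proof of Theorem 2 keeps Wang's idea of removing the largest Jordan blocks. It needs neither the formula for the sizes of nilpotent conjugacy classes nor the count of all nilpotent matrices.

## 2. Counting $p$-elements

Let $u(H)$ be the number of elements of $p$-power order, including $1$, in a finite group $H$. The next lemma is an easy special case of Frobenius's theorem [4]. The proof is the standard induction on centralizers (compare [5]).

**Lemma 3.** *We have $u(H)/|H|\in\mathcal O$.*

*Proof.* Every element of $H$ is uniquely a product $xy$, where $x$ has order prime to $p$ and $y\in C_H(x)$ has $p$-power order. Summing over conjugacy classes of such $x$ and dividing by $|H|$ gives
$$1=\sum_{[x]}\frac{u(C_H(x))}{|C_H(x)|}.$$
The terms with $x$ noncentral lie in $\mathcal O$, by induction on $|H|$. The central $x$ form a group $Z$ of order prime to $p$, and they contribute $|Z|\,u(H)/|H|$. ∎

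For $k\ge1$ define
$$U_k(x)=\sum_{n\ge0}\frac{u(GL_n(\mathbb F_{q^k}))}{|GL_n(\mathbb F_{q^k})|}\,x^n.$$
By Lemma 3, and since $GL_1(\mathbb F_{q^k})$ is cyclic,
$$U_k\in1+x\mathcal O[[x]],\qquad U_k'(0)=\frac{(q^k-1)_p}{q^k-1}\in\mathcal O^\times.\tag{2}$$

## 3. The factorization

Let
$$F(z)=\sum_{n\ge0}\frac{h_n}{g_n}z^n,\qquad f_k(z)=\sum_{n\ge0}\frac{z^{kn}}{|GL_n(\mathbb F_{q^k})|}=1+\frac{z^k}{q^k-1}+\cdots.$$
Rational powers of a series with constant term $1$ are defined by the binomial series. Matching coefficients one at a time shows that every $P\in1+z\mathbb Q[[z]]$ is uniquely a product $\prod_{k\ge1}f_k^{\mu_k}$ with $\mu_k\in\mathbb Q$. In analogy with the ghost components of a Witt vector (see [3]), define
$$\pi_n(P)=\sum_{k\mid n}k\mu_k\qquad(n\ge1).$$
The numbers $\pi_n(P)$ determine the $\mu_k$ recursively, and hence determine $P$. Moreover, $\pi_n(P)$ depends only on $P$ modulo $z^{n+1}$, and $\pi_n(PQ^e)=\pi_n(P)+e\,\pi_n(Q)$.

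**Lemma 4.** *We have*
$$\pi_n(F)=|\mathrm{Hom}(G,\mathbb F_{q^n}^\times)|,\qquad
\pi_n\big(U_k(z^k)\big)=\begin{cases}k\,(q^n-1)_p&\text{if }k\mid n,\\0&\text{otherwise.}\end{cases}$$

*Proof.* For a finite product of fields $S=\prod_j(\mathbb F_{q^j})^{\mu_j}$, put
$$Z_S=\sum_M \frac{z^{\dim_{\mathbb F_q}M}}{|\mathrm{Aut}_S M|},$$
summed over isomorphism classes of finite $S$-modules. Such a module consists of one vector space over each factor of $S$, so $Z_S=\prod_jf_j^{\mu_j}$. (This is the product formula of [1].) The field $\mathbb F_{q^j}$ has $j$ embeddings over $\mathbb F_q$ into $\mathbb F_{q^n}$ if $j\mid n$, and none otherwise. Hence $\pi_n(Z_S)$ is the number of $\mathbb F_q$-algebra homomorphisms $S\to\mathbb F_{q^n}$.

Let $\Gamma$ be a finite abelian $p$-group. By Maschke's theorem we may take $S=\mathbb F_{q^k}[\Gamma]$. Then $\pi_n(Z_S)$ equals $k\,|\mathrm{Hom}(\Gamma,\mathbb F_{q^n}^\times)|$ if $k\mid n$, and $0$ otherwise. The orbit–stabilizer theorem gives
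$$Z_S=\sum_{j\ge0}\frac{|\mathrm{Hom}(\Gamma,GL_j(\mathbb F_{q^k}))|}{|GL_j(\mathbb F_{q^k})|}\,z^{kj}.$$
For the first formula, take $k=1$ and $\Gamma=G$. For the second, take $\Gamma$ cyclic and so large that $|\Gamma|\ge(q^n-1)_p$ and $Z_S\equiv U_k(z^k)\pmod{z^{n+1}}$. ∎

Now put
$$w_i=\frac{|\mathrm{Hom}(G,C_{p^{\lambda_i}})|}{p^{\lambda_i}}\quad(i\ge-1),\qquad e_i=\frac{w_i-w_{i-1}}{d_i}\quad(i\ge0).$$
Note that $w_{-1}=1$.

**Proposition 5.**
$$F(z)=U_1(z)\prod_{i\ge0}U_{d_i}(z^{d_i})^{e_i}.$$

*Proof.* By Lemma 4, the value of $\pi_n$ on the right side is
$$(q^n-1)_p\Big(1+\sum_{i:\ d_i\mid n}(w_i-w_{i-1})\Big).$$
If $d\nmid n$, this equals $1$. If $d\mid n$ and $j=v(n)$, it telescopes to $p^{\lambda_j}w_j$. In both cases it equals $|\mathrm{Hom}(G,\mathbb F_{q^n}^\times)|=\pi_n(F)$. ∎

The parameters of Theorem 1 now have a simple meaning: $e_l$ is the first exponent outside $\mathcal O$, and $a$ is its valuation.

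**Lemma 6.** *We have $e_i\in\mathcal O$ for $i<l$, and $v(e_{l+j})=a-2j$ for $j\ge0$.*

*Proof.* Since $G=C_{p^r}\times G_0$,
$$w_i=|\mathrm{Hom}(G_0,C_{p^{\lambda_i}})|\ \text{ if }\lambda_i\le r,\qquad w_i=p^{r+s-\lambda_i}\ \text{ if }\lambda_i\ge r.$$
Fix $i\ge0$. There are two possibilities.

* *The exponent of $G_0$ divides $p^{\lambda_{i-1}}$.* Then $w_j=p^{s+\min(0,\,r-\lambda_j)}$ for $j=i-1,i$. If $\lambda_i\le r$, then $e_i=0$. If $\lambda_i>r$, then $v(w_i)<v(w_{i-1})$, so $v(e_i)=a_i$.
* *$G_0$ has a cyclic direct factor of order greater than $p^{\lambda_{i-1}}$.* Then $i\le\lambda_{i-1}<r$, so $p^i\mid w_{i-1}$. If $\lambda_i\le r$, then also $p^i\mid w_i$, so $e_i\in\mathcal O$. If $\lambda_i>r$, then $e_i\in p^{a_i}/d+\mathcal O$.

Either way, $e_i\in\mathcal O$ unless $\lambda_i>r$ and $a_i<0$, in which case $v(e_i)=a_i$. These two conditions hold together exactly when $i\ge l$. Finally, $\lambda_l>r\ge1$ gives $\lambda_{l+j}=\lambda_l+j$, so $a_{l+j}=a-2j$. ∎

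## 4. Proof of Theorem 1

Split the product in Proposition 5 at $i=l$. This gives $F(z)=A(z)B(z^D)$, where
$$A(z)=U_1(z)\prod_{0\le i<l}U_{d_i}(z^{d_i})^{e_i},\qquad B(x)=\prod_{j\ge0}U_{Dp^j}(x^{p^j})^{e_{l+j}}.$$
If $e\in\mathcal O$, then every $\binom ek$ lies in $\mathcal O$, because $e$ is a $p$-adic limit of positive integers. So (2) and Lemma 6 show that $A(z)=\sum A_nz^n$ lies in $1+z\mathcal O[[z]]$.

Put $c=-a\ge1$, and define rational numbers $t_m$ by
$$T(y)=B(p^cy)=\sum_{m\ge0}t_m\frac{y^m}{m!}.$$
We shall twice use the inequality
$$v(m!/k!)+\varepsilon(k)\ge\varepsilon(m)\qquad(0\le k\le m).\tag{3}$$
It is trivial in the ordinary case. In the exceptional case it holds because $\varepsilon(i)-\varepsilon(i-1)$ is $1$ for $i\equiv2\pmod4$ and $0$ otherwise.

**Lemma 7.** *We have $v(t_m)\ge\varepsilon(m)$. Equality holds for all $m$ in the ordinary case, and for $4\mid m$ in the exceptional case.*

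*Proof.* Let $W_j=U_{Dp^j}'/U_{Dp^j}$. By (2), this series has coefficients in $\mathcal O$ and its constant term is a unit. The logarithmic derivative $L=T'/T=\sum_kL_ky^k$ is
$$L(y)=\sum_{j\ge0}e_{l+j}\,p^{\,j+cp^j}\;y^{p^j-1}\;W_j\big((p^cy)^{p^j}\big).$$
The last factor of each summand is congruent to the unit $W_j(0)$ modulo $p$. By Lemma 6, the scalar $e_{l+j}\,p^{\,j+cp^j}$ has valuation $c(p^j-1)-j$. This is zero if $j=0$ or $(p,c,j)=(2,1,1)$, and positive otherwise. Therefore:

* $L_0$ is a unit of $\mathcal O$;
* $L_1$ is a unit in the exceptional case;
* all other $L_k$ lie in $p\mathcal O$.

The equation $T'=LT$ reads
$$t_0=1,\qquad t_{m+1}=\sum_{k=0}^mL_{m-k}\frac{m!}{k!}\,t_k.\tag{4}$$
In the ordinary case, this gives $t_m\in\mathcal O$ and $t_m\equiv L_0^m\pmod p$, as required.

In the exceptional case, suppose that $v(t_k)\ge\varepsilon(k)$ for all $k\le m$, and let $b=\lfloor m/4\rfloor$. In a term of (4) with $k\le m-2$, both $L_{m-k}$ and $m(m-1)$ are even. By (3), the remaining factor $(m-2)!\,t_k/k!$ has valuation at least $\varepsilon(m-2)=b$. Thus, with $t_{-1}=0$,
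$$t_{m+1}\equiv L_0t_m+mL_1t_{m-1}\pmod{2^{b+2}}.\tag{5}$$
Up to units, this is the recurrence for the number of involutions studied in [2].

Assume the lemma for all indices up to $4b$, so that $v(t_{4b})=b$. This holds for $b=0$. Applying (5) successively with $m=4b,\dots,4b+3$ gives
$$\begin{aligned}
v(t_{4b+1})&=b,\\
v(t_{4b+2})&\ge b+1,\\
t_{4b+3}&\equiv t_{4b+2}+2^{b+1}&&\pmod{2^{b+2}},\\
t_{4b+4}&\equiv t_{4b+3}+t_{4b+2}\equiv2^{b+1}&&\pmod{2^{b+2}}.
\end{aligned}$$
Each line supplies the bound needed to apply (5) in the next. So the lemma holds up to $4b+4$, which completes the induction. ∎

Now let $m=\lfloor n/D\rfloor$. Comparing coefficients of $z^n$ in $F(z)=A(z)T(p^{-c}z^D)$ gives
$$p^{cm}\,m!\,\frac{h_n}{g_n}=\sum_{k=0}^mA_{n-kD}\;p^{c(m-k)}\,\frac{m!}{k!}\,t_k.$$
By Lemma 7 and (3), every term with $k<m$ has valuation greater than $\varepsilon(m)$. The last term is $A_{n-mD}\,t_m$. It has valuation at least $\varepsilon(m)$, and it equals $t_m$ when $D\mid n$. Hence
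$$v(h_n)\ge v(g_n)-v(m!)+am+\varepsilon(m),$$
with equality in the cases claimed. This is (1), because
$$v(g_n)=\sum_{k=1}^nv(q^k-1)=\sum_{i\ge0}(\lambda_i-\lambda_{i-1})\Big\lfloor\frac n{d_i}\Big\rfloor,\qquad v(m!)=\sum_{i>l}\Big\lfloor\frac n{d_i}\Big\rfloor,$$
and $\lambda_i-\lambda_{i-1}=1$ for $i>l$. ∎

## 5. Proof of Theorem 2

Here $q$ is a power of $p$. Write $v_q=v/v(q)$, so that $v_q(g_n)=\binom n2$. The identity $(I+X)^{p^r}=I+X^{p^r}$ shows that $h_n=N_{p^r}(n)$ for $G=C_{p^r}$. It also shows that $N_k(n)=u(GL_n(\mathbb F_q))$ for $k\ge n$. Put
$$\rho_k(n)=\frac{N_k(n)}{g_n},\qquad \delta_k(n)=v_q(\rho_k(n))+\frac{n(n-1)}{k+1}.$$
It suffices to prove that $\delta_k(n)\ge0$, with equality if and only if $n\equiv0,1\pmod{k+1}$.

By the orbit–stabilizer theorem, $\rho_k(n)=\sum_M1/|\mathrm{Aut}\,M|$, summed over isomorphism classes of $n$-dimensional $\mathbb F_q[x]/(x^k)$-modules. Let $R=\mathbb F_q[x]/(x^{k+1})$. By Jordan normal form, each $n$-dimensional $R$-module is, uniquely up to isomorphism, of the form $R^j\oplus M$ with $x^kM=0$ and $\dim M=n_j:=n-j(k+1)$.

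An endomorphism of $R^j\oplus M$ is invertible exactly when it is invertible modulo $x$. Modulo $x$ it is block triangular, because every homomorphism $M\to R^j$ has image in $xR^j$. So it is invertible exactly when both diagonal blocks are. Each off-diagonal block has $q^{jn_j}$ choices, and $|GL_j(R)|=q^{kj^2}g_j$. Therefore
$$\rho_{k+1}(n)=\sum_{0\le j\le n/(k+1)}\frac{\rho_k(n_j)}{g_j\,q^{kj^2+2jn_j}}.\tag{6}$$

For fixed $n$ and $k$, call $v_q(\xi)+n(n-1)/(k+1)$ the *weight* of a rational number $\xi$. Since
$$\frac{n(n-1)-n_j(n_j-1)}{k+1}=2jn_j+(k+1)j^2-j,$$
the $j$-th term of (6) has weight $\delta_k(n_j)+\binom j2$.

We use induction on $n$ and, for fixed $n$, downward induction on $k$. For $n\le1$ we have $\delta_k(n)=0$. For $2\le n\le k$, Lemma 3 gives $\delta_k(n)>0$, as required.

Now let $n>k\ge1$. The left side of (6) has weight greater than $\delta_{k+1}(n)\ge0$. The terms with $j\ge2$ also have positive weight. Hence the sum of the terms $j=0$ and $j=1$ has positive weight. These two terms have weights $\delta_k(n)$ and $\delta_k(n-k-1)$, and the latter is nonnegative. So $\delta_k(n)\ge0$, with equality exactly when $\delta_k(n-k-1)=0$. ∎

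## 6. Comparison with the statements in [9]

Our $l$ and $a$ are the $l$ and $a_l$ defined in [9, Lemma 2.17].

If $p$ is odd or $\lambda_0\ge2$, then $\lambda_i=\lambda_0+i$, so
$$l=\max\Big\{0,\ r-\lambda_0+1,\ \Big\lfloor\frac{r+s-\lambda_0}2\Big\rfloor+1\Big\},\qquad a=r+s-\lambda_0-2l.$$
This gives the four cases of [9, Theorem 2.18].

If $p=2$ and $q\equiv3\pmod4$, then $\lambda_0=1$ and $\lambda_i=\lambda_1+i-1$ for $i\ge1$, so
$$l=\max\Big\{1,\ r-\lambda_1+2,\ \Big\lfloor\frac{r+s-\lambda_1+3}2\Big\rfloor\Big\},\qquad a=r+s-\lambda_1+1-2l.$$
This gives [9, Theorem 2.19], after correcting two slips in the list printed there. First, the two middle values of $l$ are printed too small by $1$. For example, Wang's Table 1 has $l=2$ for $G=C_4^3$ and $q=47$, in agreement with the formula above. Second, where the first and last cases overlap, the one with the larger $l$ applies.

The exceptional case of Theorem 1 is [9, Theorem 2.21]. There a sum of the form $\sum_{i=j}^{j-2}x_i$ must be read as $-x_{j-1}$, again in agreement with Wang's Table 1.

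## References

1. N. Chigira, Y. Takegahara and T. Yoshida, *On the number of homomorphisms from a finite group to a general linear group*, J. Algebra 232 (2000), 236–254.
2. S. Chowla, I. N. Herstein and W. K. Moore, *On recursions connected with symmetric groups I*, Canad. J. Math. 3 (1951), 328–334.
3. A. Dress and C. Siebeneicher, *The Burnside ring of the infinite cyclic group and its relations to the necklace algebra, λ-rings, and the universal ring of Witt vectors*, Adv. Math. 78 (1989), 1–41.
4. G. Frobenius, *Verallgemeinerung des Sylow'schen Satzes*, Sitzungsber. Preuss. Akad. Wiss. Berlin (1895), 981–993.
5. I. M. Isaacs and G. R. Robinson, *On a theorem of Frobenius: solutions of $x^n=1$ in finite groups*, Amer. Math. Monthly 99 (1992), 352–354.
6. M. Kontsevich and Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011), 231–352.
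7. C. Krattenthaler and T. W. Müller, *Truncated versions of Dwork's lemma for exponentials of power series and $p$-divisibility of arithmetic functions*, Adv. Math. 283 (2015), 489–529; arXiv:1412.7014.
8. M. Reineke, *Degenerate cohomological Hall algebra and quantized Donaldson–Thomas invariants for $m$-loop quivers*, Doc. Math. 17 (2012), 1–22; arXiv:1102.3978.
9. C. Wang, *$p$-Divisibility of the number of linear representations of an Abelian $p$-group*, arXiv:1709.04829 (2017).
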